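# A short proof of the Liu–Rao–Yang global convergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Rao and Yang proved that the Tian–Todorov series of Beltrami differentials on a Calabi–Yau manifold has a smooth sum on a disc of explicit radius. We give a short proof, with the same radius, using only linear $L^2$ theory on the undeformed manifold. The Cauchy–Schwarz inequality $\|u\|_s^2\le\|u\|_0\|u\|_{2s}$ carries smoothness from an arbitrarily small disc to the whole disc of $L^2$ convergence. In particular, the series converges there in $C^\infty$.

## 1. Statement and background

Let $X$ be a compact Kähler manifold of dimension $n$, and put $A^q=A^{0,q}(X,T^{1,0}X)$. Let $\square=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$, with Green operator $G$ and harmonic projection $H$. Locally we write $a=a^\mu\otimes\partial_\mu$, summing over repeated Greek indices. For $a,b\in A^1$ set
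$$[a,b]=(a^\mu\wedge\partial_\mu b^\nu+b^\mu\wedge\partial_\mu a^\nu)\otimes\partial_\nu,\qquad B(a,b)=\tfrac12\bar\partial^*G[a,b].$$
A harmonic $\varphi_1\in A^1$ determines the Kuranishi series
$$\Phi(t)=\sum_{k\ge1}\varphi_kt^k,\qquad \varphi_k=\sum_{i+j=k}B(\varphi_i,\varphi_j)\quad(k\ge2).\tag{1}$$
Its coefficients are smooth. Let $N$ be a norm on $A^1$ that dominates a positive multiple of the $L^2$ norm, and let $C>0$ satisfy
$$N(B(a,b))\le C\,N(a)N(b)\qquad(a,b\in A^1).\tag{2}$$

**Theorem A.** *Suppose that $X$ has a nowhere vanishing holomorphic $n$-form $\Omega$ and carries a Ricci-flat Kähler metric, so that $\Omega$ is parallel. If $N(\varphi_1)\le 1/(4C)$, then (1) converges absolutely in every $C^m$ norm for $|t|<1$. Hence $\Phi$ is smooth on $X\times\{|t|<1\}$ and holomorphic in $t$. Moreover:*

1. *$\bar\partial\Phi(t)=\frac12[\Phi(t),\Phi(t)]$;*
2. *$\bar\partial^*\varphi_k=0$ for $k\ge1$;*
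3. *$\varphi_k\lrcorner\Omega$ is $\partial$-exact for $k\ge2$;*
4. *$\|\Phi(t)\lrcorner\Omega\|_{L^2}\le\sum_k\|\varphi_k\lrcorner\Omega\|_{L^2}<\infty$.*

This contains the main theorem of Liu, Rao and Yang [LRY, Theorem 1.4]. Their constant $C_1$ is defined by (2), for the norm they denote by $\mathscr C^1$. Theorem A keeps that constant whether the norm is read as an integer norm or, as is usual in Schauder estimates, as a Hölder norm.

Pairs $(N,C)$ always exist, as (5) below shows. Since all norms on the harmonic space are equivalent, we also obtain, without assuming (2), a positive threshold for $\varphi_1$ in any prescribed norm.

### Previous proofs

Kodaira, Nirenberg and Spencer [KNS] proved convergence and smoothness for sufficiently small $t$; see also [MK]. Tian [Ti] and Todorov [To] proved integrability in the Calabi–Yau case.

The classical smoothness argument uses a nonlinear equation whose ellipticity comes from taking $t$ small. As [LRY] point out, it does not directly apply on the full disc. Their proof uses:

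- a quasi-isometry theorem and a $\bar\partial$-inverse formula;
- an explicit Catalan majorant;
- a generalized Cartan formula, and from it a formula for $e^{-i_\phi}\nabla e^{i_\phi}$;
- hypoellipticity of $\bar\partial_t$ on the deformed manifold $X_t$.

The last step needs $\Phi(t)$ to define a complex structure for all $|t|<1$. It also concerns an operator built from $\Phi(t)$, which is not yet known to be smooth.

Later work of Liu–Zhu [LZ] and Liu–Shen [LS] gives closed formulas for deformed forms, starting from a given integrable Beltrami differential. I know of no later proof of smoothness on the full disc.

### What is new

We remove the deformed manifold, and the operator identities that lead to it, from the proof. The following statement takes their place.

**Theorem B.** *On any compact Kähler manifold, and for any harmonic $\varphi_1$, the series (1) has the same radius of convergence in every $C^m$ norm as in $L^2$.*

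Given classical small-$t$ regularity, its proof is one application of Cauchy–Schwarz. We prove the small-$t$ statement as well. The only inputs are:

- the Hodge decomposition and the Kähler identities;
- the linear $L^2$ elliptic estimates and Sobolev embedding;
- the Leibniz and Jacobi identities for the bracket.

The interpolation inequality we use is an instance of Vogt's property (DN) [V], whose role in extending Fréchet-valued analytic functions is known [DS]. The algebra in Section 3 is due to Tian and Todorov.

Sections 2 and 3 are the entire proof. Section 4, which is not needed for it, recovers the companion theorems of [LRY] and proves that $X_t$ exists on the full disc.

## 2. Convergence

For integers $s\ge0$ put
$$\|u\|_s^2=\langle(1+2\square)^su,u\rangle_{L^2}.$$
These norms increase with $s$ and are equivalent to the usual Sobolev norms. Since $\|u\|_{2s}=\|(1+2\square)^su\|_0$, Cauchy–Schwarz gives
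$$\|u\|_s^2\le\|u\|_0\,\|u\|_{2s}.\tag{3}$$

**Lemma 1.** *If (2) holds, $r>0$ and $rN(\varphi_1)\le 1/(4C)$, then $\sum_kN(\varphi_k)r^k\le 1/(2C)$.*

*Proof.* By (1) and (2), the partial sums satisfy $S_0=0$ and $S_{K+1}\le\frac1{4C}+CS_K^2$. So $S_K\le\frac1{2C}$ by induction. ∎

The next lemma is the classical local regularity theorem, stated in terms of coefficients. We give a direct proof.

**Lemma 2.** *There is $\varepsilon>0$ such that $F_s:=\sum_k\|\varphi_k\|_s\,\varepsilon^k$ is finite for every $s$.*

*Proof.* Constants written $c$ are independent of $s$, while those written $c_s$ may depend on it. Let $\nabla$ be the Levi-Civita connection.

The operators $(1+2\square)^s$ and $(\nabla^s)^*\nabla^s$ have the same principal symbol. Their quadratic forms therefore differ by at most $c_s\|u\|_s\|u\|_{s-1}$. Dividing by $\|u\|_s+\|\nabla^su\|_0$ gives
$$\bigl|\,\|u\|_s-\|\nabla^su\|_0\,\bigr|\le c_s\|u\|_{s-1}.\tag{4}$$
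Also $\|\bar\partial^*G\psi\|_{s+1}\le c\|\psi\|_s$, because this holds for $s=0$ and $\bar\partial^*G$ commutes with $\square$.

Write $[a,b]=Q(a,\nabla b)+Q(b,\nabla a)$, where $Q$ is a parallel contraction, and let $s\ge2n+2$. Expand the derivatives of $[a,b]$ of order at most $s$ by Leibniz's rule.

- Exactly two terms contain a derivative of order $s+1$. They are bounded pointwise by $c|a||\nabla^{s+1}b|$ and $c|b||\nabla^{s+1}a|$.
- Every other term is a contraction of $\nabla^pa\otimes\nabla^qb$ with $p,q\le s$ and $p+q\le s+1$. Then $\min(p,q)<s-n$, so Sobolev embedding bounds its $L^2$ norm by $c_s\|a\|_s\|b\|_s$.

Together with (4), this gives, for $s\ge 2n+2$,
$$\|B(a,b)\|_{s+1}\le c\bigl(\|a\|_{C^0}\|b\|_{s+1}+\|b\|_{C^0}\|a\|_{s+1}\bigr)+c_s\|a\|_s\|b\|_s.\tag{5}$$

In particular, the norm $\|\cdot\|_{2n+3}$ satisfies (2) with some constant. By Lemma 1 and Sobolev embedding, we can choose $\varepsilon>0$ with
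$$F_{2n+3}<\infty,\qquad 2c\sum_k\|\varphi_k\|_{C^0}\,\varepsilon^k\le\tfrac12,$$
where $c$ is the constant in (5).

Suppose $F_s<\infty$ for some $s\ge2n+3$. By (1) and (5), every partial sum $S$ of $F_{s+1}$ satisfies
$$S\le\varepsilon\|\varphi_1\|_{s+1}+\tfrac12S+c_sF_s^2.$$
Hence $F_{s+1}<\infty$, and the lemma follows by induction. ∎

**Proof of Theorem B.** Put
$$\rho_s=\limsup_{k\to\infty}\|\varphi_k\|_s^{1/k},\qquad\rho=\sup_s\rho_s.$$
By Lemma 2, $\rho\le1/\varepsilon<\infty$. By (3),
$$\rho_s^2\le\rho_0\,\rho_{2s}\le\rho_0\,\rho\qquad\text{for all }s.$$
Thus $\rho^2\le\rho_0\rho$, so $\rho\le\rho_0$ and all the $\rho_s$ equal $\rho_0$. Sobolev embedding gives the same radius in every $C^m$ norm. ∎

## 3. Proof of Theorem A

Lemma 1 with $r=1$ gives $\sum_k\|\varphi_k\|_0<\infty$. This proves assertion 4 and, by Theorem B, convergence in every $C^m$ norm for $|t|<1$. Assertion 2 holds because $\varphi_1$ is harmonic and $(\bar\partial^*)^2=0$. It remains to check assertions 1 and 3 coefficient by coefficient.

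Our convention is $(\eta\otimes Y)\lrcorner\alpha=\eta\wedge i_Y\alpha$. The bundle isomorphism $Y\mapsto i_Y\Omega$ is holomorphic. It is a constant multiple of an isometry, since $|\Omega|$ is constant. So $a\mapsto a\lrcorner\Omega$ is an isomorphism $A^q\to A^{n-1,q}(X)$ commuting with $\bar\partial$, $\bar\partial^*$, $H$ and $G$.

Choose local coordinates with $\Omega=dz^1\wedge\dots\wedge dz^n$, by replacing $z^1$ with a $z^1$-primitive of the coefficient of $\Omega$. Put $\Omega_\nu=i_{\partial_\nu}\Omega$ and $\Omega_{\mu\nu}=i_{\partial_\mu}\Omega_\nu$. For $a,b\in A^1$ we have
$$dz^\lambda\wedge\Omega_\nu=\delta^\lambda_\nu\Omega,\qquad dz^\lambda\wedge\Omega_{\mu\nu}=\delta^\lambda_\mu\Omega_\nu-\delta^\lambda_\nu\Omega_\mu,\qquad a\lrcorner b\lrcorner\Omega=-a^\mu\wedge b^\nu\wedge\Omega_{\mu\nu}.$$
Therefore
$$\partial(a\lrcorner\Omega)=-\partial_\mu a^\mu\wedge\Omega,\qquad \partial(a\lrcorner b\lrcorner\Omega)=-\partial_\mu(a^\mu\wedge b^\nu+b^\mu\wedge a^\nu)\wedge\Omega_\nu.\tag{6}$$
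This yields the Tian–Todorov identity:
$$\partial(a\lrcorner\Omega)=\partial(b\lrcorner\Omega)=0\quad\Longrightarrow\quad[a,b]\lrcorner\Omega=-\partial(a\lrcorner b\lrcorner\Omega).\tag{7}$$

Let $\psi_k=\frac12\sum_{i+j=k}[\varphi_i,\varphi_j]$. We show by induction that
$$\bar\partial\varphi_k=\psi_k,\qquad\partial(\varphi_k\lrcorner\Omega)=0.$$
For $k=1$, this holds because $\varphi_1$ and $\varphi_1\lrcorner\Omega$ are harmonic. For $k\ge2$, the induction hypothesis and the Leibniz and Jacobi identities give
$$\bar\partial\psi_k=\sum_{i+j=k}[\bar\partial\varphi_i,\varphi_j]=\tfrac12\sum_{i+j+l=k}[[\varphi_i,\varphi_j],\varphi_l]=0.$$
By (7), $\psi_k\lrcorner\Omega=\partial\beta$ for some form $\beta$. Since $H\partial=0$ on a compact Kähler manifold, $H\psi_k=0$. The Hodge decomposition and the Kähler identities now give
$$\bar\partial\varphi_k=\bar\partial\bar\partial^*G\psi_k=\psi_k,\qquad\varphi_k\lrcorner\Omega=\bar\partial^*G\partial\beta=-\partial\bar\partial^*G\beta.$$
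This completes the induction and proves assertion 3. Multiplying $\bar\partial\varphi_k=\psi_k$ by $t^k$ and summing proves assertion 1. ∎

## 4. Complements

### 4.1. Several parameters

Let $\eta_1,\dots,\eta_d\in A^1$ be harmonic, with $\sum_lN(\eta_l)\le1/(4C)$. Define $\Phi(t)=\sum_I\varphi_It^I$ to have linear part $\sum_l\eta_lt_l$, with
$$\varphi_I=\sum_{J+K=I}B(\varphi_J,\varphi_K)\qquad(|I|\ge2).$$
In Section 2, replace each norm $\|\varphi_k\|$ by $\sum_{|I|=k}\|\varphi_I\|$. The bilinear estimates persist by the triangle inequality, and (3) persists by Cauchy–Schwarz. The induction in Section 3 runs on $|I|$.

Thus Theorem A holds on the unit polydisc. This contains [LRY, Theorem 4.4], which assumes $N(\eta_l)=1/(8dC)$.

### 4.2. The deformed manifolds and their holomorphic forms

Put $\theta^\nu=dz^\nu+\Phi^\nu(t)$. Contraction with $\Phi$ is a nilpotent derivation of degree zero, so its exponential is multiplicative. Hence
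$$\Omega_t:=e^{\Phi(t)}\lrcorner\Omega=\theta^1\wedge\dots\wedge\theta^n.$$
Assertion 1 says that $d\theta^\nu=\theta^\mu\wedge\partial_\mu\Phi^\nu$. Since $\partial(\Phi\lrcorner\Omega)=0$, formula (6) gives
$$d\Omega_t=-\partial_\nu\Phi^\nu\wedge\Omega_t=0.$$
So $\Omega_t$ is a nowhere vanishing holomorphic $n$-form for the complex structure whose $(1,0)$-forms are spanned by the $\theta^\nu$. It depends holomorphically on $t$. Taking harmonic parts and using assertion 3 gives
$$[\Omega_t]=[\Omega]+\sum_lt_l[\eta_l\lrcorner\Omega]+O(|t|^2),$$
with remainder in $\bigoplus_{j\ge2}H^{n-j,j}(X)$.

These are Theorem 1.5 and Corollary 1.6 of [LRY]. Their statements presuppose that the complex structure exists, which we now verify.

**Proposition.** *In Theorem A, let $n\ge2$ and let $N$ be equivalent to a $C^\gamma$ norm with $\gamma\ge1$, integer or Hölder. Then the forms $\theta^\nu,\bar\theta^\nu$ are pointwise independent for $|t|<1$. Hence they define a complex structure, by the Newlander–Nirenberg theorem.*

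*Proof.* Since $\Phi(t)$ is smooth, $L=\bar\partial^*G[\Phi(t),\cdot\,]$ is a classical pseudodifferential operator of order zero. By (2) and Lemma 1, $N(Lv)\le|t|N(v)$.

If independence fails at $x$, the span of the $\theta^\nu$ there contains a real covector $\xi\ne0$. Write $\xi=\zeta+\bar\zeta$ with $\zeta$ of type $(1,0)$. Then $\Phi\lrcorner\zeta=\bar\zeta$, so $[\Phi,\cdot\,]$ and $\bar\partial$ have the same principal symbol at $\xi$. Thus $\sigma_L(\xi)$ is the symbol of $\bar\partial^*G\bar\partial$ on $A^1$. This is a nonzero projection, because $n\ge2$.

Choose a real function $f$ with $df_x=\xi$. Choose $w\in A^1$, supported where $df\ne0$, with $\sigma_L(\xi)w(x)=w(x)\ne0$. For each fixed $m$, the standard characterization of the principal symbol [H] gives
$$e^{-i\lambda f}L^m(e^{i\lambda f}w)\longrightarrow\sigma_L(df)^mw\quad\text{in }C^\infty\text{ as }\lambda\to\infty.$$
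The limit takes the value $w(x)$ at $x$. Consequently
$$\liminf_{\lambda\to\infty}\lambda^{-\gamma}N\bigl(L^m(e^{i\lambda f}w)\bigr)\ge c'>0,$$
with $c'$ independent of $m$. To see this, differentiate $\lfloor\gamma\rfloor$ times at $x$. If $\gamma$ is not an integer, compare with a point at distance $O(1/\lambda)$ where $\lambda f$ has changed by $\pi$.

On the other hand, $N(e^{i\lambda f}w)\le c''\lambda^\gamma$ for $\lambda\ge1$. So $c'\le c''|t|^m$ for all $m$, a contradiction. ∎

The same proof works on the polydisc, with $|t|=\max_l|t_l|$. For $n=1$ we have $B=0$ and $\Phi=t\varphi_1$. Every $C>0$ then satisfies (2), and one takes $C$ large enough that $|\varphi_1|\le1$ pointwise.

### 4.3. The two auxiliary theorems of [LRY]

Neither was used above. We record short proofs by standard methods.

**Quasi-isometry [LRY, Theorem 1.1].** Let $E$ be a Hermitian holomorphic bundle with Chern connection $\nabla=\nabla'+\bar\partial$. For any $E$-valued form $g$, in $L^2$ norms,
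$$\langle g,Gg\rangle=\langle\square Gg,Gg\rangle=\|\bar\partial^*Gg\|^2+\|\bar\partial Gg\|^2\ge\|\bar\partial^*Gg\|^2.\tag{8}$$

Suppose that $E$ is the trivial Hermitian line bundle, or that $E$ is Nakano semipositive and $g$ has type $(n-1,q)$. Put $v=\bar\partial^*G\nabla'g$ and $u=\bar\partial Gv$. Then $\bar\partial u=0$ and $\bar\partial^*u=v$, so the Bochner–Kodaira–Nakano identity gives $\|\nabla'^*u\|\le\|v\|$. Hence
$$\|v\|^2=\langle g,\nabla'^*u\rangle\le\|g\|\,\|v\|,$$
that is, $\|\bar\partial^*G\nabla'g\|\le\|g\|$.

If $E$ is trivial, $\bar\partial\partial g=0$ and $g$ is $\partial^*$-exact, then (8) applied to $\partial g$ gives the isometry $\|v\|^2=\langle g,\partial^*\partial Gg\rangle=\|g\|^2$.

**Conjugation formula [LRY, Theorem 1.3].** For $\phi\in A^1$, write $i_\phi=\phi\lrcorner$. Since $[\bar\partial,i_\phi]=i_{\bar\partial\phi}$, the formula reads
$$e^{-i_\phi}\nabla e^{i_\phi}=\nabla+[\nabla',i_\phi]+i_{\bar\partial\phi-\frac12[\phi,\phi]}.$$
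Both sides obey the graded Leibniz rule, so it suffices to compare them on generators, as is usual in the Frölicher–Nijenhuis calculus (cf. [BI]).

- On a function or a section $\sigma$ of $E$, both give $\nabla\sigma-i_\phi\nabla'\sigma$.
- On $d\bar z^\nu$, both vanish.
- On $dz^\nu$, both give $d\phi^\nu-\phi^\mu\wedge\partial_\mu\phi^\nu$.
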